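\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\K}{\mathbf K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Opext}{\operatorname{Opext}}
\newcommand{\hh}{\mathrm h}
\newcommand{\vv}{\mathrm v}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\bx}[4]{\left[\begin{smallmatrix} & #1 & \\ #2 & & #3 \\ & #4 & \end{smallmatrix}\right]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
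\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Double groupoids without filling]{The structure of double groupoids without the filling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all discrete double groupoids with given groupoids of sides. Andruskiewitsch and Natale showed that slim double groupoids with the filling condition correspond to factorizations of groupoids. We first remove the filling condition: arbitrary slim double groupoids correspond to factorizations of prees, which are groupoids whose associative product is only partially defined. We then show that an arbitrary double groupoid amounts to such a factorization, a module over it, and a class in its relative third cohomology. Groupoids cannot replace prees here. In fact, it is undecidable whether a finite slim double groupoid consists of the squares that commute in some groupoid.
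\end{abstract}

\maketitle

\section*{Introduction}

In this paper we classify all discrete double groupoids with prescribed groupoids of sides. No filling, transitivity or slimness hypothesis is made. The question of how to describe a general double groupoid by simpler data goes back to Brown and Mackenzie \cite[p.~271]{BM}.

A double groupoid in the sense of Ehresmann has a set $\Pc$ of points, groupoids $\Vc$ and $\Hc$ of vertical and horizontal arrows, and a set $\B$ of boxes. Boxes can be composed and inverted in both directions, subject to the interchange law. The double groupoid is \emph{slim} if distinct boxes never have the same four sides. It satisfies the \emph{filling condition} if any vertical arrow and any horizontal arrow with a common source are the left and top sides of some box.

Mackenzie described vacant double groupoids by exact factorizations \cite{Ma}, and Brown and Mackenzie described transitive ones by core diagrams \cite{BM}. The most general structure theorem known to us is due to Andruskiewitsch and Natale \cite[Theorem 1]{AN}. It has two parts. First, any double groupoid is an extension, given by a pair of cocycles, of a slim one (its \emph{frame}) by an abelian group bundle. Second, a slim double groupoid \emph{with the filling condition} is of the form
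$$
\square(\D,j,i)=\Big\{\bx{x}{h}{g}{y}:\ i(x)j(g)=j(h)i(y)\Big\}
$$
for an essentially unique groupoid $\D$ with morphisms $j:\Vc\to\D$ and $i:\Hc\to\D$ such that $\D=j(\Vc)i(\Hc)$. The construction $\square$ itself is attributed there to Brown.

The filling condition is also assumed in the Lie version of this theorem \cite{AOT}, and in the comparison with homotopy $2$-types by Cegarra, Heredia and Remedios \cite{CHR}. Brown's double modules \cite{Br} give examples without it, but not a classification. The condition is a strong one: for subgroups $V,H$ of a group, the commuting squares satisfy it only when $VH=HV$. As for the cocycles, Ochoa Arango and Tiraboschi \cite{OT} classified extensions by the cohomology of a double complex built from arrays of boxes. In the vacant case, the Kac exact sequence relates this to the cohomology of $\D$; see \cite{AN1,BSV}, and \cite{GM} for the formulation by relative cohomology.

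\medbreak
Our description uses \emph{prees}. A pree is like a groupoid, except that two consecutive arrows need not have a product; when $ab$ and $bc$ exist, $(ab)c$ exists if and only if $a(bc)$ does, and then they agree. A \emph{$(\Vc,\Hc)$-factorization} of a pree is a decomposition $\D=j(\Vc)i(\Hc)$ in which an arrow can be multiplied by the diagonal of a commuting square exactly when it can be multiplied by the two adjacent sides. Precise definitions are in Section \ref{sec:slim}. An element of the group $H^3(\D;\Vc,\Hc;\K)$ below is represented by a $3$-cocycle on $\D$ together with trivializations of its pull-backs to $\Vc$ and $\Hc$.

\begin{mtheorem}\label{main}
Let $\Vc$ and $\Hc$ be groupoids over $\Pc$.

\medbreak
(a) The functor $\square$ is an equivalence from the category of $(\Vc,\Hc)$-factorizations of prees to the category of all slim double groupoids with sides $\Vc$ and $\Hc$. The filling condition holds in $\square(\D,j,i)$ if and only if $\D$ is a groupoid.

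\medbreak
(b) The isomorphism classes of all double groupoids with sides $\Vc$ and $\Hc$ are in bijection with the isomorphism classes of triples consisting of a $(\Vc,\Hc)$-factorization $(\D,j,i)$ of a pree, a $\D$-module $\K$, and a class
$$\omega\in H^3(\D;\Vc,\Hc;\K).$$
\end{mtheorem}

The two parts are proved as Theorems \ref{thm:slim} and \ref{thm:all}. The latter also determines all morphisms, and Remark \ref{explicit} gives formulas for the double groupoid attached to a triple. Part (a) contains the second half of the theorem of Andruskiewitsch and Natale. Its proof is independent of theirs and needs no analysis of words in free products. Part (b) uses the first half of their theorem, and identifies its cocycles in terms of the factorization. In particular it gives a Kac exact sequence for every slim double groupoid.

The next result shows that one has to go beyond groupoids.

\begin{mtheorem}\label{sharp}
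There is a slim double groupoid with twelve points which is not of the form $\square(\G,j,i)$ for any groupoid $\G$, even if $\G=j(\Vc)i(\Hc)$ is not required. Moreover, no algorithm decides whether a finite slim double groupoid is of this form.
\end{mtheorem}

Section \ref{sec:double} collects two elementary tools. Sections \ref{sec:slim} and \ref{sec:ext} treat slim and general double groupoids, respectively. Section \ref{sec:graphs} studies a class of examples coming from bipartite graphs and proves Theorem \ref{sharp}.

\subsection*{Notation}
The set $\Pc$ and the groupoids $\Vc$, $\Hc$ over it are fixed. An arrow $a$ has source $s(a)$ and end $e(a)$. Products are read from left to right, and $1$ stands for any identity arrow. Morphisms of groupoids and of prees are the identity on $\Pc$. Morphisms of double groupoids are the identity on $\Vc$ and $\Hc$. We put $[n]=\{0,\dots,n\}$.

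\section{Double groupoids}\label{sec:double}

The \emph{coarse} double groupoid $\square(\Vc,\Hc)$ consists of all quadruples $A=\bx{x}{h}{g}{y}$ with $x,y\in\Hc$ pointing right, $h,g\in\Vc$ pointing down, and matching vertices. Its inverses and identity boxes are
$$
A^\hh=\bx{x^{-1}}{g}{h}{y^{-1}},\quad A^\vv=\bx{y}{h^{-1}}{g^{-1}}{x},\quad
\id x=\bx{x}{1}{1}{x},\quad \id g=\bx{1}{g}{g}{1}.
$$
We write $A^{-1}=(A^\hh)^\vv$. A slim double groupoid is a subset of $\square(\Vc,\Hc)$ which contains the identity boxes and is closed under both products and both inverses. Morphisms of slim double groupoids are inclusions.

\emph{In this section $\B$ is slim.} A pair $(h,x)\in\Vc\times\Hc$ with $s(h)=s(x)$ is a \emph{corner}. It is \emph{fillable} if some box of $\B$ has left side $h$ and top $x$.

\subsection{The core groupoid}

We call $(f,z)\in\Vc\times\Hc$ a \emph{core pair} if $\bx{1}{1}{f}{z}\in\B$. Then $f$ and $z$ have the same source $Q$ and the same end. To \emph{move} a vertex of a box, located at $Q$, along $(f,z)$ means to orient the two sides at that vertex towards it, and to multiply the vertical one by $f$ and the horizontal one by $z$ on the right. For instance, moving the bottom right vertex turns $\bx{x}{h}{g}{y}$ into $\bx{x}{h}{gf}{yz}$. The following is the slim case of the core action in \cite[Proposition 1.1]{AN}.

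\begin{lemma}\label{moves}
(a) Moving a vertex of a box of $\B$ gives a box of $\B$.

(b) If two boxes of $\B$ agree on the two sides away from a given vertex, then they differ by a move of that vertex.

(c) The core pairs form a groupoid under the componentwise product.
\end{lemma}

\begin{proof}
Applying the two inverses, we may assume in (a) and (b) that the vertex is the bottom right one. Let $A=\bx{x}{h}{g}{y}$ and $E=\bx{1}{1}{f}{z}$ be in $\B$. The moved box is the composite of the array $\left\{\begin{smallmatrix}A&\id g\\ \id y&E\end{smallmatrix}\right\}$, which proves (a).

Let also $A'=\bx{x}{h}{g'}{y'}\in\B$. Compose $A^\vv$ vertically with $A'$, and multiply the result on the left by $\id y^{-1}$. This shows that $(g^{-1}g',y^{-1}y')$ is a core pair, which proves (b).

Applying (a) to $E$ shows that core pairs are closed under products. Applying (b) to $E$ and $\id 1$ shows that they are closed under inverses.
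\end{proof}

\subsection{Grids}

Let $I,J$ be nonempty finite sets. The elements of $I\times J$ will be called \emph{nodes}; the node $(k,l)$ lies in row $k$ and column $l$. An $I\times J$ \emph{grid} $\Gamma$ in $\B$ assigns a point to each node, an arrow of $\Hc$ to each ordered pair of nodes in a row, and an arrow of $\Vc$ to each ordered pair of nodes in a column. These arrows join the corresponding points, and we require:
\begin{itemize}
\item within a row or a column, the arrow from $p$ to $q$ followed by the arrow from $q$ to $r$ is the arrow from $p$ to $r$;
\item for all nodes $p=(k,l)$ and $q=(k',l')$, the quadruple $\Gamma(p,q)$ with top vertices $p,(k,l')$ and bottom vertices $(k',l),q$ belongs to $\B$.
\end{itemize}
Thus $\Gamma(q,p)=\Gamma(p,q)^{-1}$, and $\Gamma(p,q)$ is an identity box if $p$ and $q$ share a row or a column. Grids can be pulled back along arbitrary maps $I'\to I$ and $J'\to J$. For $m,n\ge1$, an $[m]\times[n]$ grid is the same as a composable array of boxes with $m$ rows and $n$ columns. The $[m]\times[n]$ grids, $m,n\geq 0$, form a bisimplicial set $N\B$, the \emph{double nerve}.

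A node of a grid can be moved along a core pair, by modifying as above all the arrows that join it to other nodes. By Lemma \ref{moves} (a), the result is a grid.

\begin{lemma}\label{grid}
Let $h_1,\dots,h_m\in\Vc$ and $x_1,\dots,x_n\in\Hc$ have a common source, where $m,n\geq1$. For all $k,l\ge 1$, let $A_{kl}\in\B$ have left side $h_k$ and top $x_l$. Then there is a unique $[m]\times[n]$ grid with $\Gamma((0,0),(k,l))=A_{kl}$ for all $k,l\geq 1$.
\end{lemma}

\begin{proof}
Put $h_0=1$, $x_0=1$, $A_{k0}=\id h_k$ and $A_{0l}=\id x_l$. Let $y_{kl}$ be the bottom and $g_{kl}$ the right side of $A_{kl}$. The arrow from $(k,l)$ to $(k,l')$ must be $y_{kl}^{-1}y_{kl'}$, and the arrow from $(k,l)$ to $(k',l)$ must be $g_{kl}^{-1}g_{k'l}$. With these definitions, $\Gamma((k,l),(k',l'))$ is the vertical composite of $(A_{kl}^\hh A_{kl'})^\vv$ and $A_{k'l}^\hh A_{k'l'}$, so it belongs to $\B$.
\end{proof}

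\section{Slim double groupoids and factorizations of prees}\label{sec:slim}

\subsection{Prees}

\begin{definition}
A \emph{pree} over $\Pc$ is a set $\D$ of arrows with maps $s,e:\D\to\Pc$, an identity loop at each point, an involution $a\mapsto a^{-1}$ exchanging source and end, and a product $ab$ from $s(a)$ to $e(b)$, defined for \emph{some} pairs with $e(a)=s(b)$, such that:
\begin{enumerate}
\item[(P1)] $1a=a=a1$ and $aa^{-1}=1$ for all $a$;
\item[(P2)] if $ab$ and $bc$ are defined, then $(ab)c$ is defined if and only if $a(bc)$ is, and in that case they are equal.
\end{enumerate}
An equation in a pree includes the assertion that its products are defined. A \emph{morphism} is a map $\varphi$ over $\Pc$ with $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $ab$ is defined.
\end{definition}

For a single point, these are Stallings' axioms for a pregroup \cite{St} without the last one, which concerns four consecutive elements. The word ``pree'' comes from the literature on pregroups, where its precise meaning varies. Applying (P2) to $a^{-1},a,b$ and to $a,b,b^{-1}$ gives the first two conclusions in
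\begin{equation}\label{rotate}
ab=c\quad\Longrightarrow\quad a^{-1}c=b,\qquad cb^{-1}=a,\qquad b^{-1}a^{-1}=c^{-1},
\end{equation}
and the third follows by iterating them. Consequently morphisms preserve identities and inverses.

Two arrows $a,b$ with the same source are \emph{compatible}, written $a\sim b$, if $a^{-1}b$ is defined. This relation is reflexive and symmetric. A pree is a groupoid exactly when any two arrows with the same source are compatible.

A \emph{simplex} is a family $(a_{pq})$ of arrows with $a_{pq}a_{qr}=a_{pr}$ for all indices $p,q,r$. Then $a_{pp}=1$ and $a_{qp}=a_{pq}^{-1}$. The simplices indexed by the sets $[n]$ form a simplicial set $N\D$, the \emph{nerve}, which is the usual one if $\D$ is a groupoid. It is a partial groupoid in the sense of Hackney and Lynd \cite{HL}; the role of (P2) in that theory is discussed in \cite{HLS}.

\begin{lemma}\label{flag}
If the arrows $a_p$ are pairwise compatible, then $(a_p^{-1}a_q)$ is a simplex.
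\end{lemma}

\begin{proof}
By \eqref{rotate}, $a_q(a_q^{-1}a_r)=a_r$. Now apply (P2) to $a_p^{-1}$, $a_q$, $a_q^{-1}a_r$.
\end{proof}

\subsection{The double groupoid of a factorization}

\begin{definition}
A \emph{$(\Vc,\Hc)$-factorization} is a pree $\D$ with morphisms $j:\Vc\to\D$ and $i:\Hc\to\D$ such that:
\begin{enumerate}
\item[(F1)] every arrow of $\D$ is a product $j(h)i(y)$;
\item[(F2)] if $d=i(x)j(g)=j(h)i(y)$ and $s(a)=s(d)$, then $a\sim d$ if and only if $a\sim i(x)$ and $a\sim j(h)$.
\end{enumerate}
A morphism of factorizations is a morphism of prees commuting with $j$ and $i$.
\end{definition}

When $\D$ is a groupoid, (F2) is automatic and this is the notion used in \cite{AN}. In general, let $\square(\D,j,i)$ be the set of quadruples $A=\bx{x}{h}{g}{y}$ with $i(x)j(g)=j(h)i(y)$. We call this common value the \emph{diagonal} $d(A)$. Applying (F1) to an arrow and to its inverse shows that every arrow of $\D$ is a diagonal.

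Since $j(h)\sim d(A)$, axiom (F2) gives
\begin{equation}\label{sides}
j(h)\sim i(x)\qquad\text{for every }\bx{x}{h}{g}{y}\in\square(\D,j,i).
\end{equation}
Two arrows of $j(\Vc)$ with the same source are compatible, because $j$ is a morphism, and likewise for $i(\Hc)$. Let $A,A'\in\square(\D,j,i)$ have top left corners $(h,x)$ and $(h',x')$ at the same point. Applying (F2) to $d(A)$ and then to $d(A')$, we get
\begin{equation}\label{diagcomp}
d(A)\sim d(A')\iff j(h)\sim i(x')\ \text{ and }\ j(h')\sim i(x).
\end{equation}

\begin{lemma}\label{commute}
Let $\Gamma$ be a grid in $\square(\Vc,\Hc)$ with a node $o$ such that $\Gamma(o,p)\in\square(\D,j,i)$ for all $p$. Then every $\Gamma(p,q)$ lies in $\square(\D,j,i)$, and the diagonals $d(\Gamma(p,q))$ form a simplex.
\end{lemma}

\begin{proof}
Put $d_p=d(\Gamma(o,p))$. The left side of $\Gamma(o,p)$ and the top of $\Gamma(o,q)$ are sides of $\Gamma(o,r)$, where $r$ is in the row of $p$ and the column of $q$. By \eqref{sides} and \eqref{diagcomp}, the $d_p$ are pairwise compatible. So the arrows $a_{pq}=d_p^{-1}d_q$ form a simplex, by Lemma \ref{flag}.

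Let $p'$ be the node in the row of $p$ and the column of $o$, and let $y$ be the arrow from $p'$ to $p$. Then $d_p=d_{p'}i(y)$, so $a_{p'p}=i(y)$. Hence, for $q$ in the same row, $a_{pq}=a_{p'p}^{-1}a_{p'q}$ is the image under $i$ of the arrow from $p$ to $q$. The same argument applies to columns and $j$. For arbitrary $p,q$, factor $a_{pq}$ through each of the other two vertices of $\Gamma(p,q)$. This shows that $\Gamma(p,q)$ lies in $\square(\D,j,i)$ and has diagonal $a_{pq}$.
\end{proof}

\begin{prop}\label{isdouble}
The set $\square(\D,j,i)$ is a slim double groupoid. A corner $(h,x)$ is fillable in it if and only if $j(h)\sim i(x)$.
\end{prop}

\begin{proof}
The identity boxes belong to $\square(\D,j,i)$. Regard one of its elements $A$ as a $[1]\times[1]$ grid, and apply Lemma \ref{commute} with $o$ the top left node. We find that $A^\hh$ and $A^\vv$ belong to $\square(\D,j,i)$. Two composable elements form a grid with six nodes. We can now apply the lemma with $o$ the source of their common side, and conclude that their composite belongs to $\square(\D,j,i)$.

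One implication in the second claim is \eqref{sides}. Conversely, suppose that $j(h^{-1})i(x)$ is defined. Like every arrow, it has the form $i(y)j(g)$. This gives a box with left side $h^{-1}$ and bottom $x$, whose vertical inverse fills $(h,x)$.
\end{proof}

\subsection{The diagonal pree of a slim double groupoid}

Let $\B$ be any slim double groupoid. Call two boxes \emph{equivalent} if one is obtained from the other by moving the top right and the bottom left vertices. These two kinds of moves affect different sides, so they commute. By Lemma \ref{moves} (c) we get an equivalence relation. Let $\cl A$ be the class of $A$, and let $\D(\B)$ be the set of classes. Under the filling condition, a similar quotient by the core appears in \cite{AOT}.

The source and end of $\cl A$ are the top left and bottom right vertices of $A$. Put
$$
1=\cl{\id 1},\qquad \cl A^{-1}=\cl{A^{-1}},\qquad j(g)=\cl{\id g},\qquad i(x)=\cl{\id x}.
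$$
The defined products are, by definition, those of the form
\begin{equation}\label{product}
\cl{\Gamma(p,q)}\,\cl{\Gamma(q,r)}=\cl{\Gamma(p,r)},
\end{equation}
where $p,q,r$ are nodes of a grid $\Gamma$ in $\B$. We have to check that this rule is single-valued.

For an $[n]\times[n]$ grid, write $\Gamma_{kl}=\Gamma((k,k),(l,l))$. If $p_0,\dots,p_n$ are nodes of any grid $\Gamma'$, then pulling back along their rows and columns gives an $[n]\times[n]$ grid with $\Gamma_{kl}=\Gamma'(p_k,p_l)$. So it is enough to study square grids.

\begin{lemma}\label{square}
Let $n\geq1$.

(a) An $[n]\times[n]$ grid is determined by the boxes $\Gamma_{kl}$, $k<l$. If these are replaced by arbitrary equivalent boxes, the new family again comes from a grid.

(b) Let $A_1,\dots,A_n\in\B$ have top left corners $(h_k,x_k)$ at the same point. There is a grid with $\Gamma_{0k}=A_k$ for $1\le k\le n$ if and only if all the corners $(h_k,x_l)$ are fillable.

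(c) The classes $\cl{\Gamma_{0k}}$ determine all the classes $\cl{\Gamma_{kl}}$.
\end{lemma}

\begin{proof}
(a) The boxes in question contain the arrows joining each diagonal node to the other nodes in its row and column, and these determine all the arrows. For $k<l$, the nodes $(k,l)$ and $(l,k)$ are the top right and bottom left vertices of $\Gamma_{kl}$. They are not vertices of any other box of the family. Moving them proves the second claim.

(b) The box $\Gamma((0,0),(k,l))$ fills $(h_k,x_l)$. For the converse, use Lemma \ref{grid} with $A_{kk}=A_k$.

(c) Suppose that $\cl{\Gamma_{0k}}=\cl{\Gamma'_{0k}}$ for all $k$. Moving off-diagonal nodes of $\Gamma'$ changes none of the classes $\cl{\Gamma'_{kl}}$. So we may assume $\Gamma_{0k}=\Gamma'_{0k}$, as in (a). For distinct $k,l\geq1$, the boxes from $(0,0)$ to $(k,l)$ in the two grids now have the same top and left sides. By Lemma \ref{moves} (b), a move of the node $(k,l)$ of $\Gamma'$ makes them equal. This move does not affect the box from $(0,0)$ to any other node. After all these moves, $\Gamma'=\Gamma$ by Lemma \ref{grid}.
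\end{proof}

In \eqref{product}, index the nodes $q,p,r$ by $0,1,2$. Part (c) shows that the product is single-valued. Parts (a) and (b) show when it exists: for boxes $A,A'$ with top left corners $(h,x),(h',x')$ at the same point,
\begin{equation}\label{criterion}
\cl A^{-1}\cl{A'}\text{ is defined}\iff (h,x')\text{ and }(h',x)\text{ are fillable}.
\end{equation}

\begin{prop}\label{diagonal}
The triple $(\D(\B),j,i)$ is a $(\Vc,\Hc)$-factorization of a pree, and $\square(\D(\B),j,i)=\B$.
\end{prop}

\begin{proof}
Repeating nodes in \eqref{product} gives (P1), and permuting them gives \eqref{rotate}. To prove (P2), suppose that $ab$, $bc$ and $(ab)c$ are defined. Then $(ab)^{-1}$, $b^{-1}$ and $c$ are pairwise compatible. By \eqref{criterion} and Lemma \ref{square} (b), there is a grid with
$$
\cl{\Gamma_{01}}=(ab)^{-1},\qquad \cl{\Gamma_{02}}=b^{-1},\qquad \cl{\Gamma_{03}}=c.
$$
Then $\cl{\Gamma_{12}}=(ab)b^{-1}=a$, $\cl{\Gamma_{23}}=bc$ and $\cl{\Gamma_{13}}=(ab)c$. Hence $a(bc)=(ab)c$. The other half of (P2) follows by taking inverses. So $\D(\B)$ is a pree.

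Grids with one column or one row show that $j$ and $i$ are morphisms. Regarding $A=\bx{x}{h}{g}{y}\in\B$ as a grid, we get
\begin{equation}\label{classdiag}
\cl A=i(x)j(g)=j(h)i(y).
\end{equation}
This proves (F1) and the inclusion $\B\subseteq\square(\D(\B),j,i)$.

Conversely, assume $i(x)j(g)=j(h)i(y)$. Since both products exist, \eqref{criterion} says that $(g,x^{-1})$ and $(h^{-1},y)$ are fillable. Taking inverses, we obtain a box $A\in\B$ with top $x$ and right side $g$, and a box $A'\in\B$ with left side $h$ and bottom $y$. By \eqref{classdiag}, $A$ is carried to $A'$ by a move of the top right vertex and a move of the bottom left vertex. Performing only the latter yields $\bx{x}{h}{g}{y}$, which therefore lies in $\B$.

In the situation of (F2) we now know that $d=\cl A$ with $A=\bx{x}{h}{g}{y}\in\B$. Let $a$ be represented by a box with top left corner $(h',x')$. Corners containing an identity are always fillable. So \eqref{criterion} shows that $a\sim i(x)$ if and only if $(h',x)$ is fillable, that $a\sim j(h)$ if and only if $(h,x')$ is fillable, and that $a\sim d$ if and only if both are. This is (F2).
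\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:slim}
The constructions $\B\mapsto(\D(\B),j,i)$ and $(\D,j,i)\mapsto\square(\D,j,i)$ are quasi-inverse equivalences between slim double groupoids with sides $\Vc,\Hc$ and $(\Vc,\Hc)$-factorizations of prees. Moreover, $\B$ satisfies the filling condition if and only if $\D(\B)$ is a groupoid.
\end{theorem}

\begin{proof}
A morphism of factorizations gives an inclusion of the associated double groupoids. If $\B\subseteq\B'$, then core pairs and grids of $\B$ are core pairs and grids of $\B'$, so $\cl A\mapsto\cl A$ is a morphism of factorizations. In both categories there is at most one morphism from one object to another; for factorizations this follows from (F1). In view of Proposition \ref{diagonal}, it suffices to take a factorization $(\D,j,i)$, put $\B=\square(\D,j,i)$, and show that
$$\varphi:\D(\B)\to\D,\qquad \cl A\mapsto d(A),$$
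is an isomorphism.

Each of the two kinds of moves leaves one of the expressions $i(x)j(g)$, $j(h)i(y)$ unchanged, so $\varphi$ is well defined. It commutes with $j$ and $i$, and it is a morphism by Lemma \ref{commute}. It is surjective because every arrow is a diagonal. Suppose that $\bx{x}{h}{g}{y}$ and $\bx{x'}{h'}{g'}{y'}$ have the same diagonal. Then $\bx{x}{h'}{g}{y'}$ lies in $\B$, and it is equivalent to both by Lemma \ref{moves} (b). So $\varphi$ is injective. Finally, \eqref{diagcomp}, \eqref{criterion} and Proposition \ref{isdouble} show that $a\sim b$ if and only if $\varphi(a)\sim\varphi(b)$. Hence $\varphi^{-1}$ is a morphism too.

By \eqref{criterion}, all corners are fillable if and only if any two arrows of $\D(\B)$ with the same source are compatible. This proves the last claim.
\end{proof}

\begin{obs}\label{universal}
Let $\G$ be a groupoid with morphisms $j_0:\Vc\to\G$ and $i_0:\Hc\to\G$ such that $\B\subseteq\square(\G,j_0,i_0)$. As above, $\cl A\mapsto i_0(x)j_0(g)$ is a well-defined map $\D(\B)\to\G$. It is a morphism, because all boxes of a grid commute in $\G$. Conversely, every morphism $\D(\B)\to\G$ arises in this way, by \eqref{classdiag}. Thus the diagonal groupoid of \cite{AN}, namely $\Vc*\Hc$ modulo the relations $xg=hy$ given by the boxes, is the universal groupoid of the pree $\D(\B)$. Equivalently, it is the fundamental groupoid of $N\D(\B)$.
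\end{obs}

\begin{exa}
Let $V,H$ be subgroups of a group $G$, and let $\B$ consist of the commuting squares. The argument for bijectivity of $\varphi$ identifies $\D(\B)$ with the set $VH\cap HV$. For $a=xg=hy$ and $a'=x'g'=h'y'$, the product $a^{-1}a'$ is defined exactly when $h^{-1}x'$ and $h'^{-1}x$ lie in $HV$. It is then the product in $G$.
\end{exa}

\section{Extensions and the cohomology of a factorization}\label{sec:ext}

Let $\F$ be a slim double groupoid and let $\D=\D(\F)$.

\subsection{Modules and relative cohomology}

A \emph{$\D$-module} is an abelian group bundle $\K$ over $\Pc$ with isomorphisms $\K(e(a))\to\K(s(a))$, $\xi\mapsto a\cdot\xi$, such that $a\cdot(b\cdot\xi)=(ab)\cdot\xi$ whenever $ab$ is defined. Apply Remark \ref{universal} to the groupoid of isomorphisms between the fibers of $\K$. It shows that a module structure is the same as a pair of actions of $\Vc$ and $\Hc$ by group isomorphisms with
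\begin{equation}\label{module}
x\cdot(g\cdot\xi)=h\cdot(y\cdot\xi)\qquad\text{for all }\bx{x}{h}{g}{y}\in\F.
\end{equation}
The action identifies the fibers at all vertices of a simplex, or at all nodes of a grid, in a consistent way. We use these identifications without further mention.

A module is a local coefficient system on $N\D$. Let $(C^\bullet(\D,\K),\delta)$ be the complex of normalized cochains, with cohomology $H^\bullet(\D,\K)$. The value of a cochain $\alpha$ on a simplex $(a_{kl})$ is written $\alpha(a_{01},a_{12},\dots)$. Let $E^\bullet$ be the complex with
$$
E^0=C^0(\D,\K),\qquad E^n=C^n(\Vc,\K)\oplus C^n(\Hc,\K)\quad(n\geq1),
$$
that is, the normalized cochain complex of $N\Vc\cup_\Pc N\Hc$. Let $\rho=(j^*,i^*):C^\bullet(\D,\K)\to E^\bullet$.

\begin{definition}
The \emph{relative cohomology} $H^n(\D;\Vc,\Hc;\K)$ is the cohomology of the complex $C^n(\D,\K)\oplus E^{n-1}$ with differential $(\alpha,\beta)\mapsto(\delta\alpha,\rho\alpha-\delta\beta)$.
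\end{definition}

So a relative $3$-cocycle is a triple $(\alpha,\beta_\Vc,\beta_\Hc)$ with $\delta\alpha=0$, $\delta\beta_\Vc=j^*\alpha$ and $\delta\beta_\Hc=i^*\alpha$.

\subsection{Comparison with the double nerve}

The $n$-simplices of $\diag N\F$ are the $[n]\times[n]$ grids. By \eqref{product}, there is a simplicial map
$$\pi:\diag N\F\to N\D,\qquad \Gamma\mapsto(\cl{\Gamma_{kl}}).$$

\begin{prop}\label{fibration}
The map $\pi$ is a trivial Kan fibration, and hence a weak homotopy equivalence.
\end{prop}

\begin{proof}
Let $(a_{kl})$ be an $n$-simplex of $N\D$ with a given lift of its boundary. We must extend the lift. This is clear for $n\le1$, since $\pi$ is bijective on vertices and surjective on edges. For $n\geq2$, the given lift supplies a representative $A_{kl}$ of $a_{kl}$ for each $k<l$.

The arrows $a_{0k}$ are pairwise compatible. By \eqref{criterion} and Lemma \ref{square} (b), there is a grid with $\cl{\Gamma_{0k}}=a_{0k}$. It satisfies $\cl{\Gamma_{kl}}=a_{0k}^{-1}a_{0l}=a_{kl}$. By Lemma \ref{square} (a) we may arrange that $\Gamma_{kl}=A_{kl}$ for all $k<l$. The faces of $\Gamma$ are then the prescribed ones, by the uniqueness statement in the same lemma.
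\end{proof}

When the filling condition holds, the weak equivalence can also be deduced from the computation of homotopy groups in \cite{CHR}. That computation uses that $\diag N\F$ is a Kan complex, which is shown there to be equivalent to the filling condition.

Let $C^{m,n}$ be the group of $\K$-valued cochains on $[m]\times[n]$ grids that vanish on grids which are degenerate in either direction. Let $\delta_\vv$ and $\delta_\hh$ be the alternating sums obtained by deleting rows and columns, respectively. The total complex $T^\bullet$ has differential $\partial=\delta_\hh+(-1)^n\delta_\vv$ on $C^{m,n}$. The terms with $m,n\geq1$ form a subcomplex $S^\bullet$, and $T^\bullet/S^\bullet=E^\bullet$. These complexes are modelled on those in \cite{AN1,OT}.

\begin{prop}\label{comparison}
There are isomorphisms $H^n(\D;\Vc,\Hc;\K)\simeq H^n(S^\bullet)$, natural in $\F$ and $\K$.
\end{prop}

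\begin{proof}
We use the Eilenberg--Zilber theorem \cite[\S8.5]{We} in its dual form: for a bicosimplicial abelian group, the shuffle map $\nabla$ is a natural quasi-isomorphism from the normalized complex of the diagonal to the normalized total complex. By Proposition \ref{fibration},
$$\psi=\nabla\pi^*:C^\bullet(\D,\K)\to T^\bullet$$
is a quasi-isomorphism. Explicitly, $\psi\alpha(\Gamma)$ is the signed sum of the values of $\alpha$ on the monotone lattice paths from the top left to the bottom right node of $\Gamma$. The sign is given by the number of pairs in which a vertical step precedes a horizontal one. A grid with one row or one column has only one such path, so $\psi$ followed by the projection $T^\bullet\to E^\bullet$ is $\rho$.

By the five lemma, $H^n(\D;\Vc,\Hc;\K)$ is the cohomology of the analogous complex $T^n\oplus E^{n-1}$. Since $T^\bullet\to E^\bullet$ is surjective with kernel $S^\bullet$, the map $c\mapsto(c,0)$ from $S^\bullet$ to that complex is a quasi-isomorphism.
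\end{proof}

\subsection{Classification of double groupoids}

We recall the results of \cite[Lemma 1.4, Proposition 1.5, Theorem 1.9]{AN} in additive notation. They do not use the filling condition.

Let $\B$ be a double groupoid. Its frame $\F$ is its image in $\square(\Vc,\Hc)$. The boxes whose four sides are identities form an abelian group bundle $\K$. The groupoids $\Vc$ and $\Hc$ act on $\K$ by conjugation, and \eqref{module} holds. Pasting an element of $\K$ at the bottom left vertex of a box, with the help of identity boxes, gives a free and transitive action $A\mapsto\xi+A$ on each fiber of $\B\to\F$. Choose a section $\mu:\F\to\B$ preserving identity boxes, and write $(\xi,F)$ for $\xi+\mu(F)$. The horizontal and vertical products are then
\begin{equation}\label{twisted}
\begin{aligned}
(\xi,F)(\eta,G)&=\big(\xi+\eta+\tau(F,G),\,FG\big),\\
\begin{Bmatrix}(\xi,F)\\(\eta,G)\end{Bmatrix}&=\Big(\xi+\eta+\sigma(F,G),\begin{Bmatrix}F\\G\end{Bmatrix}\Big),
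\end{aligned}
\end{equation}
where $\tau\in C^{1,2}$ and $\sigma\in C^{2,1}$ satisfy
\begin{equation}\label{cocycle}
\delta_\hh\tau=0,\qquad\delta_\vv\sigma=0,\qquad\delta_\vv\tau=\delta_\hh\sigma.
\end{equation}
Conversely, let $\F$ be slim, let $\K$ satisfy \eqref{module}, and let $\tau,\sigma$ satisfy \eqref{cocycle}. Then \eqref{twisted} defines a double groupoid. Its frame is $\F$, and its bundle is $\K$ with the given actions.

Conditions \eqref{cocycle} say that $(\tau,-\sigma)$ is a $3$-cocycle of $S^\bullet$. Through Proposition \ref{comparison} it defines a class $\omega\in H^3(\D;\Vc,\Hc;\K)$, where $\D=\D(\F)$. We call $((\D,j,i),\K,\omega)$ the \emph{triple of $\B$}.

A \emph{morphism of triples} is a pair $(\varphi,\kappa)$, where $\varphi:\D\to\D'$ is a morphism of factorizations and $\kappa:\K\to\varphi^*\K'$ is a morphism of modules, such that $\kappa_*\omega=\varphi^*\omega'$.

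\begin{theorem}\label{thm:all}
The triple of a double groupoid does not depend on $\mu$, and every triple is isomorphic to the triple of some double groupoid. Every morphism $\B\to\B'$ induces a morphism of triples. Every morphism of triples $(\varphi,\kappa)$ is so induced, and the morphisms inducing it form a torsor under $H^2(\D;\Vc,\Hc;\varphi^*\K')$. In particular, $\B\simeq\B'$ if and only if their triples are isomorphic.
\end{theorem}

\begin{proof}
Every triple occurs, by Theorem \ref{thm:slim}, Proposition \ref{comparison} and the converse statement above. For the rest we compare cocycles in the usual way, as is done in \cite{OT} for equivalences of extensions.

Fix sections for $\B$ and $\B'$. A morphism $\Phi:\B\to\B'$ gives an inclusion $\F\subseteq\F'$, which by Theorem \ref{thm:slim} amounts to a morphism $\varphi$. It also restricts to a morphism of modules $\kappa$. Since $\Phi(\xi+A)=\kappa(\xi)+\Phi(A)$ and $\Phi$ preserves identity boxes, we have
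\begin{equation}\label{Phi}
\Phi(\xi,F)=(\kappa(\xi)+\lambda(F),F)
\end{equation}
for a unique $\lambda\in C^{1,1}=S^2$. Here the complexes are those of $\F$ with coefficients in $\varphi^*\K'$.

Conversely, take any $\varphi$, $\kappa$ and $\lambda$. By \eqref{twisted}, the map \eqref{Phi} preserves the two products if and only if $\kappa\tau-\tau'=\delta_\hh\lambda$ and $\kappa\sigma-\sigma'=\delta_\vv\lambda$ on $\F$. These equations say that
$$\kappa_*(\tau,-\sigma)-(\tau',-\sigma')|_\F=\partial\lambda.$$
By Proposition \ref{comparison}, a solution $\lambda$ exists if and only if $\kappa_*\omega=\varphi^*\omega'$. The solutions then form a torsor under the group of $2$-cocycles of $S^\bullet$. This group is $H^2(S^\bullet)$, because $S^1=0$.

Taking for $\Phi$ the identity of $\B$, with two different sections, shows that $\omega$ is independent of $\mu$. Finally, \eqref{Phi} is bijective if and only if $\F=\F'$ and $\kappa$ is bijective, that is, if and only if $(\varphi,\kappa)$ is an isomorphism.
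\end{proof}

Let $\Opext(\F,\K)$ be the set of double groupoids with frame $\F$ and module $\K$, up to isomorphisms that are the identity on $\K$. The theorem identifies it with $H^3(\D;\Vc,\Hc;\K)$. The long exact sequence of relative cohomology gives the following form of the Kac sequence.

\begin{cor}\label{kac}
For every slim double groupoid $\F$ and every module $\K$ over $\D=\D(\F)$, there is an exact sequence
\begin{multline*}
H^2(\D,\K)\to H^2(\Vc,\K)\oplus H^2(\Hc,\K)\to\Opext(\F,\K)\\
\to H^3(\D,\K)\to H^3(\Vc,\K)\oplus H^3(\Hc,\K).
\end{multline*}
\end{cor}

\begin{obs}\label{explicit}
The isomorphism of Proposition \ref{comparison} sends the class of $(\alpha,\beta_\Vc,\beta_\Hc)$ to that of $\psi\alpha-\partial(\beta_\Vc+\beta_\Hc)$. Omitting $j$ and $i$, the double groupoid of a triple is therefore given by \eqref{twisted} with
\begin{align*}
\tau\Big(\bx{x}{h}{g}{y},\bx{x'}{g}{g'}{y'}\Big)
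&=\alpha(x,x',g')-\alpha(x,g,y')+\alpha(h,y,y')\\
&\qquad+\beta_\Hc(x,x')-\beta_\Hc(y,y'),\\
\sigma\Big(\bx{x}{h}{g}{y},\bx{y}{h'}{g'}{z}\Big)
&=-\alpha(x,g,g')+\alpha(h,y,g')-\alpha(h,h',z)\\
&\qquad+\beta_\Vc(g,g')-\beta_\Vc(h,h').
\end{align*}
\end{obs}

\section{Double groupoids of bipartite graphs}\label{sec:graphs}

Let $\Lambda$ be a finite simple bipartite graph with vertex classes $R$ and $C$, and let $\Pc\subseteq R\times C$ be its set of edges. Let $\Hc$ and $\Vc$ be the equivalence relations on $\Pc$ given by equality of the first and of the second coordinate, respectively. A box of $\square(\Vc,\Hc)$ is then a tuple $(r,r';c,c')$ with $\{r,r'\}\times\{c,c'\}\subseteq\Pc$. If $r=r'$ or $c=c'$, it is an identity box. Otherwise it determines a $4$-cycle of $\Lambda$.

\subsection{Double groupoids that do not come from groupoids}

Assume that any two distinct vertices of $\Lambda$ have at most two common neighbours. For a set $Q$ of unoriented $4$-cycles, let $\B_Q$ consist of the identity boxes and the boxes whose $4$-cycle is in $Q$. Let $X_Q$ be the complex obtained from $\Lambda$ by attaching a disc along each element of $Q$. The next lemma is a version of the criterion of DeVos, Funk and Pivotto for a biased graph to come from a group labelling \cite{DFP}.

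\begin{lemma}\label{cycles}
The set $\B_Q$ is a slim double groupoid. It is of the form $\square(\G,j,i)$ for a groupoid $\G$ if and only if no $4$-cycle outside $Q$ is null-homotopic in $X_Q$.
\end{lemma}

\begin{proof}
Inverting a box does not change its $4$-cycle. The horizontal product of $(r,r';c,c')$ and $(r,r';c',c'')$ is $(r,r';c,c'')$. If $r\neq r'$, then two of $c,c',c''$ coincide. So the product is always an identity box or one of the factors. The vertical case is symmetric, and $\B_Q$ is a double groupoid.

Identify $\Pc$ with the set of midpoints of the edges. These points cut $\Lambda$ into stars, one for each vertex. By van Kampen's theorem for groupoids, $\pi_1(\Lambda,\Pc)=\Vc*\Hc$, and $\G_Q=\pi_1(X_Q,\Pc)$ is its quotient by the relations $xg=hy$ given by the boxes of $\B_Q$. Hence $\square(\G_Q,j,i)$ is the smallest double groupoid of the form $\square(\G,j,i)$ that contains $\B_Q$. Its non-identity boxes are those whose $4$-cycle is null-homotopic in $X_Q$.
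\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Lambda$ be the graph of a cube. It has twelve edges, it satisfies our assumption, and its $4$-cycles bound the six faces. If $Q$ consists of five of them, then $X_Q$ is a disc. By Lemma \ref{cycles}, $\B_Q$ does not come from a groupoid.

For the second claim we reduce from the word problem, in the spirit of Evans' work on partial algebras \cite{Ev}. By the Novikov--Boone theorem \cite[Chapter 12]{Ro}, there is a finitely presented group $G$ with unsolvable word problem. Given a nonempty word $w$, attach an extra disc along $w$ to the presentation complex of $G$. By repeated barycentric subdivision, triangulate the result as a simplicial complex $\Sigma$ with a triangle $t_0$ in the interior of the extra disc.

Let $C$ be the set of edges of $\Sigma$, let $R$ be the set of its vertices and triangles, and let $\Lambda$ be the incidence graph. Two edges share at most one vertex and at most one triangle. Two vertices, or two triangles, are incident with at most one common edge. A vertex and a triangle are incident with at most two. So $\Lambda$ satisfies our assumption, and each of its $4$-cycles consists of a triangle, two of its edges and their common vertex. Embed $\Lambda$ in $\Sigma$ using barycentres. It cuts each triangle into three quadrilaterals, and the $4$-cycles are exactly the boundaries of these quadrilaterals.

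Let $Q$ contain all $4$-cycles except one lying in $t_0$. Then $X_Q$ is obtained from $\Sigma$ by making a hole in the extra disc. It deformation retracts onto the presentation complex, and the omitted cycle is freely homotopic to $w^{\pm1}$. By Lemma \ref{cycles}, $\B_Q$ comes from a groupoid if and only if $w\neq1$ in $G$. Since the finite double groupoid $\B_Q$ is computable from $w$, the claim follows.
\end{proof}

In particular, no finite list of first-order axioms can replace the filling condition so as to characterize the double groupoids that come from groupoids, since such axioms can be checked on a finite structure.

\subsection{Extensions that the diagonal groupoid does not detect}

Even when a slim double groupoid comes from a groupoid, the pree is needed in Theorem \ref{main} (b). The computation below is an instance of Dowker's argument for the homology of relations \cite{Do}.

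\begin{exa}
Let $R=C=[4]$, $\Pc=\{(r,c):r\neq c\}$ and $\F=\square(\Vc,\Hc)$. Thus $\F$ consists of the squares that commute in the coarse groupoid $\Pc\times\Pc$. A grid in $\F$ is a pair of tuples $(r_0,\dots,r_m)$, $(c_0,\dots,c_n)$ with no common entry.

Fix a first tuple that omits some element of $[4]$. The possible second tuples form the nerve of the coarse groupoid on the omitted elements, which is contractible. A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV]{GJ}. So $\diag N\F$ is weakly equivalent to the simplicial set of tuples that omit some element. This is the simplicial set of ordered simplices of the boundary of a $4$-simplex. By Proposition \ref{fibration}, $N\D(\F)$ has the homotopy type of the $3$-sphere.

The equivalence relations $\Vc$ and $\Hc$ have no cohomology in positive degrees. For the constant module $\mathbb Z$, Corollary \ref{kac} gives
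$$\Opext(\F,\mathbb Z)\simeq H^3(\D(\F),\mathbb Z)\simeq\mathbb Z.$$
On the other hand, by Remark \ref{universal} the diagonal groupoid of \cite{AN} is $\Pc\times\Pc$, whose cohomology vanishes in positive degrees. For comparison, if a finite slim double groupoid satisfies the filling condition, then Corollary \ref{kac} shows that all its groups of extensions are torsion.
\end{exa}

\end{document}
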